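\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}
\usepackage[margin=1in]{geometry}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Rev}{\textnormal{\textsc{Rev}}}
\newcommand{\SRev}{\textnormal{\textsc{SRev}}}
\newcommand{\BRev}{\textnormal{\textsc{BRev}}}
\newcommand{\DRev}{\textnormal{\textsc{DRev}}}
\newcommand{\MonRev}{\textnormal{\textsc{MonRev}}}

\begin{document}

\title{The Revenue of Monotonic Mechanisms:\\ A Pointwise Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben Moshe, Hart, and Nisan proved that a \emph{monotonic} mechanism for $k$
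goods earns at most $k$ times the separate revenue and at most $k$ times the
bundled revenue. They concluded that monotonic mechanisms may earn an
arbitrarily small share of the optimal revenue. We give simpler proofs of both
statements, directly from the definitions. The bound comes from one inequality
between payments that holds at every valuation, and so Myerson's theorem is not
needed. The gap, previously deduced from a theorem of Hart and Nisan, comes from
an explicit two-good menu that is checked by completing a square. An appendix
shows that, for the separate revenue, the factor $k$ cannot be replaced by
$k^{1-\varepsilon}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A seller offers $k$ goods to one buyer with additive values, knows only the
joint distribution of these values, and seeks the highest expected revenue. With
one good he can do no better than a posted price (Myerson 1981). With several
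goods, simple selling methods may fall short by an unbounded factor (Briest,
Chawla, Kleinberg, and Weinberg 2015; Hart and Nisan 2019), and the optimal
mechanism may have to charge less to a buyer who values every good more (Hart
and Reny 2015). Mechanisms that never do this are called \emph{monotonic}.

The main theorem of Ben Moshe, Hart, and Nisan (2022), henceforth
BHN,\footnote{All comparisons and statement numbers refer to the arXiv version
of October 2022; we have not examined the revision of December 2023. The bound
for separate selling also appears in the thesis of Ben Moshe (2022).} bounds the
best monotonic revenue \MonRev\ in terms of the separate revenue \SRev\ and the
bundled revenue \BRev\ (Theorem \ref{th:A} below):

\begin{quote}
$\bullet$ \textbf{Result A.} \emph{Every $k$-good random valuation $X$ satisfies}
\[
\MonRev(X)\leq k\cdot\min\{\SRev(X),\BRev(X)\}.
\]
\end{quote}

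BHN begin by raising all the values to $Y=\max_i X_i$ and showing that the
optimal revenue from $(Y,\dots,Y)$ is $k\cdot\Rev(Y)$. They then bound $\Rev(Y)$
in two ways. For \SRev\ they use Myerson's characterization of the optimal
one-good revenue and a union bound. For \BRev\ they use the monotonicity of that
revenue in the valuation (Hart and Nisan 2017, Proposition 11).

We keep their idea of passing to the diagonal, and remove the second part of the
argument. The diagonal of a monotonic mechanism, divided by $k$, is a one-good
mechanism. If the seller applies \emph{this same mechanism} to each good, or to
the bundle, then \emph{every} buyer type pays at least $1/k$ of what he paid
before. There is therefore no need to know anything about optimal one-good
mechanisms.

\begin{example}\normalfont
Suppose that either of two goods costs $1$, both together cost $4$, and ties go
to the higher price (this monotonic mechanism is taken from BHN). Type $(t,t)$
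buys one good when $1\leq t<3$ and both when $t\geq3$. Halving gives the
one-good menu ``probability $1/2$ at price $1/2$, or probability $1$ at price
$2$.'' Offer this menu for each good, or offer it for the bundle. A type who
originally paid $1$ has a value of at least $1$, and now pays at least $1/2$. A
type who originally paid $4$ has a value of at least $3$, and now pays at least
$2$.
\end{example}

The principal consequence that BHN draw from Result A is (Theorem \ref{th:B}
below):

\begin{quote}
$\bullet$ \textbf{Result B.} \emph{With two or more goods it is possible that}
\[
\MonRev(X)=1\quad\text{\emph{and}}\quad\Rev(X)=\infty.
\]
\end{quote}

BHN obtain this by quoting Hart and Nisan (2019), who construct a valuation with
finite bundled revenue and infinite optimal revenue. Most of the work behind
Result B lies in that construction, and so we simplify it too.

We follow the plan of Hart and Nisan, which builds on Briest et al.\ (2015): find
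a sequence of allocations, arranged in layers, each of which beats all its
predecessors in some direction, and place rare buyer types far out in these
directions. Two changes shorten it. First, we fix the prices at $2,4,8,\dots$ and
let each type move to a more expensive allocation if he wishes, so that only
deviations to cheaper ones need checking. Second, we use translates of one
parabola in place of the circular arcs of Hart and Nisan (and of the later
construction of Psomas, Schvartzman, and Weinberg 2022). The geometry then
reduces to the identity behind the quadratic scoring rule of Brier (1950), and
the revenue is bounded below by a harmonic series. The same argument improves
BHN's comparison with deterministic mechanisms from $k^2/(2^k-1)$ to
$2k/(2^k-1)$.

Section \ref{s:prelim} sets up the model. Section \ref{s:main} proves Results A
and B, using no outside result, and Section \ref{s:open} lists two questions.
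The Appendix, on which these proofs do not depend, takes up BHN's question of how
tight Result A is for separate selling. It raises their lower bound on the
worst-case ratio from $\Omega(\log k)$ to $k^{1-o(1)}$.

\section{Preliminaries\label{s:prelim}}

\subsection{The Model}

We use the model and notation of BHN. A \emph{$k$-good random valuation}
$X=(X_1,\dots,X_k)$ is a random vector in $\mathbb{R}_+^k$, whose coordinates may
be dependent. Vectors are compared coordinatewise, $e:=(1,\dots,1)$, and
$\mathbf{1}_A$ is the indicator vector of a set $A$ of goods.

A \emph{mechanism} $\mu=(q,s)$ consists of Borel functions
$q:\mathbb{R}_+^k\to[0,1]^k$ (the allocation) and
$s:\mathbb{R}_+^k\to\mathbb{R}_+$ (the payment)\footnote{As in BHN, payments are
nonnegative. Allowing negative ones would change none of the revenues below:
IC and IR at $\mathbf{0}$ give $s\geq s(\mathbf{0})$ and $s(\mathbf{0})\leq0$,
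and replacing $s$ by $s-s(\mathbf{0})$ preserves IC, IR, and monotonicity.} that
satisfy incentive compatibility and individual rationality:
\[
\text{(IC)}\quad q(x)\cdot x-s(x)\geq q(y)\cdot x-s(y),
\qquad\quad
\text{(IR)}\quad q(x)\cdot x-s(x)\geq0
\]
for all $x,y\in\mathbb{R}_+^k$. It is \emph{monotonic} if $x\leq y$ implies
$s(x)\leq s(y)$, and \emph{deterministic} if $q$ takes values in $\{0,1\}^k$. Its
revenue from $X$ is $R(\mu;X):=\mathbb{E}[s(X)]\in[0,\infty]$. We write

\begin{itemize}
\item $\Rev(X)$, $\MonRev(X)$, and $\DRev(X)$ for the supremum of $R(\mu;X)$ over
all mechanisms, the monotonic ones, and the deterministic ones, respectively;
\item $\SRev(X):=\sum_i\Rev(X_i)$ and $\BRev(X):=\Rev(\sum_iX_i)$ for the
separate and bundled revenues.
\end{itemize}

\noindent Multiplying $X$ by $c>0$ multiplies all these revenues by $c$: replace
$(q(x),s(x))$ with $(q(x/c),c\,s(x/c))$.

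\subsection{Menus\label{sus:menus}}

A \emph{menu} is a list of allocations $g\in[0,1]^k$ with prices $\pi\geq0$, to
which we always add the allocation $\mathbf{0}$ at price $0$. Our menus are
either finite or have prices that tend to infinity, so each type $x$ gets a
nonnegative payoff $g\cdot x-\pi$ from only finitely many entries. Let him take
the most expensive of his payoff-maximizing entries, with any remaining ties
settled by a fixed order. This defines a mechanism.

\section{Revenue of Monotonic Mechanisms\label{s:main}}

We first state the two theorems of BHN, and then prove them in turn.

\begin{theorema}\label{th:A}
For every $k\geq1$ and every $k$-good random valuation $X$,
\[
\MonRev(X)\leq k\cdot\min\{\SRev(X),\BRev(X)\}.
\]
\end{theorema}

\begin{theorema}\label{th:B}
Let $k\geq2$ and $\varepsilon>0$. Each of the following holds for some $k$-good
random valuation $X$:
\begin{description}
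\item[(i)] $\MonRev(X)=1$ and $\Rev(X)=\infty$.
\item[(ii)] $X$ takes values in $[0,1]^k$, and
$\MonRev(X)<\varepsilon\cdot\Rev(X)$.
\item[(iii)] $0<\MonRev(X)\leq\dfrac{2k}{2^k-1}\cdot\DRev(X)<\infty$.
\end{description}
\end{theorema}

\noindent BHN state (iii) with $k^2$ in place of $2k$; their version follows
since $2k\leq k^2$.

\subsection{The Upper Bound}

\begin{proof}[Proof of Theorem \ref{th:A}]
Let $(q,s)$ be a monotonic mechanism, and for $t\geq0$ put
\[
\alpha(t):=\frac1k\,q(te)\cdot e\in[0,1],\qquad
\sigma(t):=\frac1k\,s(te)\geq0.
\]
Since $\alpha(u)t-\sigma(u)=\frac1k\,(q(ue)\cdot te-s(ue))$, the pair
$(\alpha,\sigma)$ inherits IC and IR, and is thus a one-good mechanism. For every
$x\in\mathbb{R}_+^k$,
\begin{equation}\label{eq:pointwise}
\frac1k\,s(x)\;\leq\;\sigma\Bigl(\max_ix_i\Bigr)\;\leq\;
\min\Bigl\{\sum_i\sigma(x_i),\;\sigma\Bigl(\sum_ix_i\Bigr)\Bigr\},
\end{equation}
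because $s$ is nondecreasing along $x\leq(\max_ix_i)e\leq(\sum_ix_i)e$, and
$\sigma(\max_ix_i)$ is one of the nonnegative terms $\sigma(x_i)$. Put $x=X$ and
take expectations. By the definition of \Rev, the two expressions in the minimum
have expectations at most $\SRev(X)$ and $\BRev(X)$, respectively.
\end{proof}

\bigskip

\noindent\textbf{Remarks.} \emph{(a)} Inequality (\ref{eq:pointwise}) says more
than the theorem: it compares payments type by type, and the mechanism
$(\alpha,\sigma)$ does not depend on the distribution of $X$.

\emph{(b)} BHN's two refinements of the theorem follow at once. All goods are
sold by the same one-good mechanism, so \SRev\ may be replaced by the revenue of
\emph{symmetric} separate selling. Also, for any partition of the goods into
bundles $K_j$, the bundle containing a most valued good gives
$s(x)\leq k\sum_j\sigma(\sum_{i\in K_j}x_i)$. Hence
$\MonRev(X)\leq k\sum_j\Rev(\sum_{i\in K_j}X_i)$, which is the result of their
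Appendix A.4.

\subsection{The Gap}

The three parts of Theorem \ref{th:B} come from one construction. It is a variant
of Proposition 7.1 of Hart and Nisan (2019) in which we do not insist that the
$n$-th type buy the $n$-th allocation.

\begin{proposition}\label{p:gap}
Let $(g_n,y_n,\delta_n)_{n\geq1}$ be a nonempty finite or infinite sequence,
where $g_n,y_n\in[0,1]^k$, the largest coordinate of each $y_n$ is $1$, and
$1\geq\delta_1\geq\delta_2\geq\dots>0$. Put $g_0:=\mathbf{0}$, and assume that
\begin{equation}\label{eq:gap}
(g_n-g_m)\cdot y_n\geq\delta_n\quad\text{for all }0\leq m<n.
\end{equation}
Let $t_n:=2^n/\delta_n$, and let $X$ equal $t_ny_n$ with probability
$1/t_n\leq2^{-n}$, and $\mathbf{0}$ with the remaining probability. Let $\mu$ be
given by the menu that offers each $g_n$, $n\geq1$, at price $2^n$. Then
\[
R(\mu;X)\geq\sum_n\delta_n\qquad\text{and}\qquad1\leq\MonRev(X)\leq2k.
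\]
\end{proposition}

\begin{proof}
Multiplying (\ref{eq:gap}) by $t_n$ shows that type $t_ny_n$ likes $g_n$ at price
$2^n$ at least as much as any earlier $g_m$ for free. He therefore pays at least
$2^n$, and contributes at least $2^n/t_n=\delta_n$ to the revenue.

Selling the bundle at price $t_1$ is monotonic and earns at least $1$. For the
upper bound, take any monotonic mechanism, with $(\alpha,\sigma)$ as above. By
the first inequality of (\ref{eq:pointwise}) its revenue is at most
$k\sum_nr_n$, where $r_n:=\sigma(t_n)/t_n$. Put $t_0:=r_0:=0$. Using
$\sigma(0)=0$ and $t_n\geq2t_{n-1}$, and then IC at $t_n$, we get
\[
r_n-\frac12\,r_{n-1}\;\leq\;\frac{\sigma(t_n)-\sigma(t_{n-1})}{t_n}
\;\leq\;\alpha(t_n)-\alpha(t_{n-1}).
\]
Summing over $n\leq N$ gives $\frac12\sum_{n\leq N}r_n\leq1$ for every $N$, and
so $\sum_nr_n\leq2$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{th:B}]
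(i) List the pairs $(\ell,a)$, where $\ell=1,2,\dots$ and
$a\in\{1/\ell,2/\ell,\dots,1\}$, in lexicographic order. If the $n$-th pair is
$(\ell,a)$, put
\[
g_n:=\Bigl(1-\frac{a^2}{2}-\frac1{2\ell},\;a\Bigr),\qquad
y_n:=(1,a),\qquad\delta_n:=\frac1{2\ell^2},
\]
with zeros appended when $k>2$. Then $g_n\in[0,1]^k$, and
$g_n\cdot y_n\geq a^2\geq\delta_n$, which is (\ref{eq:gap}) for $m=0$. If
$1\leq m<n$ and the $m$-th pair is $(\ell',a')$, then
\[
2\,(g_n-g_m)\cdot y_n=(a-a')^2+\Bigl(\frac1{\ell'}-\frac1\ell\Bigr)
\geq\frac1{\ell^2}.
\]
Indeed, both terms are nonnegative, the first is at least $1/\ell^2$ when
$\ell'=\ell$, and the second is at least $1/\ell^2$ when $\ell'<\ell$. Thus
Proposition \ref{p:gap} applies. There are $\ell$ pairs for each $\ell$, and so
\[
\Rev(X)\geq\sum_{\ell\geq1}\frac1{2\ell}=\infty,\qquad\text{while}\qquad
1\leq\MonRev(X)\leq2k.
\]
Now divide $X$ by $\MonRev(X)$.

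(ii) Keep only the pairs with $\ell\leq L$, where
$\sum_{\ell\leq L}1/(2\ell)>2k/\varepsilon$. Then
$\MonRev(X)\leq2k<\varepsilon\cdot\Rev(X)$. This $X$ has finitely many values,
and so it can be scaled into $[0,1]^k$.

(iii) As in Hart and Nisan (2019), list the nonempty sets of goods
$A_1,\dots,A_{2^k-1}$ by nondecreasing size, and let $A_0:=\emptyset$. Put
$g_n:=y_n:=\mathbf{1}_{A_n}$ and $\delta_n:=1$. For $m<n$ we have
$(g_n-g_m)\cdot y_n=|A_n\setminus A_m|\geq1$. The menu is deterministic, so
Proposition \ref{p:gap} gives $\DRev(X)\geq2^k-1$ and $1\leq\MonRev(X)\leq2k$.
Finally, $\DRev(X)$ is finite by IR, since $X$ is bounded.
\end{proof}

\section{Open Problems\label{s:open}}

\begin{enumerate}
\item Is the largest ratio of \MonRev\ to \SRev\ of order exactly $k$? It lies
between $k^{1-o(1)}$ (Theorem \ref{th:tight}) and $k$ (Theorem \ref{th:A}).

\item What is the order of the largest ratio of \DRev\ to \MonRev? It is at least
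$(2^k-1)/(2k)$ by Theorem \ref{th:B} (iii). It is at most $2^k-1$, since
$\DRev\leq(2^k-1)\cdot\BRev$ (Hart and Nisan 2019, Proposition 3.1) and bundled
selling is monotonic.
\end{enumerate}

\appendix

\section{Appendix: The Factor $k$ for Separate Selling}

BHN note that the factor $k$ is tight for \BRev. Their second open problem asks
for the right factor for \SRev, which they place between $\Omega(\log k)$ and
$k$. We determine its exponent.

\begin{theorem}\label{th:tight}
For every $\varepsilon>0$ and all large enough $k$ there is a $k$-good random
valuation $X$ with $0<\SRev(X)<\infty$ and
\[
\MonRev(X)\geq k^{1-\varepsilon}\cdot\SRev(X).
\]
\end{theorem}

Here we do use Myerson's (1981) formula for one good,
$\Rev(Z)=\sup_{t\geq0}t\cdot\mathbb{P}[Z\geq t]$. Three other known ideas enter,
and are proved where used: the identity behind the local decoding of Reed--Muller
codes (see Yekhanin 2012), the greedy algorithm for matroids (Edmonds 1971), and
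the monotonicity of choices under increasing differences (Topkis 1978).

\bigskip

\begin{proof}
Fix an integer $d\geq2$ with $1/d<\varepsilon$. Assume first that $k=p^d$ for a
prime $p\geq3$, and identify the goods with the points of $\mathbb{F}_p^d$.

\medskip
\noindent\emph{(i) Ranks.} There are $N:=\binom{p-2+d}{d}\geq(p-1)^d/d!$
monomials in $d$ variables of total degree at most $p-2$. Let
$v_z\in\mathbb{F}_p^N$ list their values at the point $z$. The vectors $v_z$ span
$\mathbb{F}_p^N$, because a nonzero polynomial of degree less than $p$ in each
variable cannot vanish on all of $\mathbb{F}_p^d$. Since
$\sum_{u\in\mathbb{F}_p}u^j=0$ for $0\leq j\leq p-2$, we also have
\begin{equation}\label{eq:line}
\sum_{z\in L}v_z=0\quad\text{for every affine line }L.
\end{equation}
After a change of basis, which preserves (\ref{eq:line}), there are points
$z_1,\dots,z_N$ such that $v_{z_n}$ is the $n$-th unit vector.

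For a set $S$ of goods and $0\leq n\leq N$, truncate the vectors $v_z$, $z\in S$,
to their first $n$ coordinates, and let $\rho_n(S)$ be the dimension of their
span. For $n\geq1$ the difference $\Delta_n(S):=\rho_n(S)-\rho_{n-1}(S)$ is $1$
if this span contains $(0,\dots,0,1)\in\mathbb{F}_p^n$, and $0$ otherwise (apply
rank--nullity to the deletion of coordinate $n$). Thus $\Delta_n$ is
nondecreasing in $S$. By (\ref{eq:line}), $\Delta_n(L\setminus\{z_n\})=1$ for
every line $L$ through $z_n$.

\medskip
\noindent\emph{(ii) The mechanism.} Put $\pi_0:=0$ and $\pi_n:=2^n$ for
$1\leq n\leq N$. For each $n$, offer at price $\pi_n$ every set $S$ with
$\rho_n(S)=|S|$. To type $x$, the best set offered at this price is worth
\[
h_n(x)=\int_0^\infty\rho_n(T_u)\,\mathrm{d}u,\qquad
\text{where }T_u:=\{z:x_z>u\}.
\]
Indeed, such an $S$ is worth $\int_0^\infty|S\cap T_u|\,\mathrm{d}u$, and
$|S\cap T_u|\leq\rho_n(T_u)$. Equality holds for all $u$ if $S$ is formed by
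scanning the goods in order of decreasing value and keeping those that raise
$\rho_n$.

Hence $h_n(x)-h_{n-1}(x)=\int_0^\infty\Delta_n(T_u)\,\mathrm{d}u$ is nonnegative
and nondecreasing in $x$. If $x$ pays $\pi_n$ and $y\geq x$, then
\[
h_n(y)-h_m(y)\geq h_n(x)-h_m(x)\geq\pi_n-\pi_m\quad\text{for all }m<n,
\]
and so $y$ pays at least $\pi_n$ (ties are broken as in Section
\ref{sus:menus}). The mechanism is therefore monotonic.

\medskip
\noindent\emph{(iii) The valuation.} For $n=1,\dots,N$, with probability $2^{-n}$
let $X=2^n\mathbf{1}_{L\setminus\{z_n\}}$, where $L$ is a uniformly chosen line
through $z_n$; with the remaining probability let $X=\mathbf{0}$. A type
$x=2^n\mathbf{1}_{L\setminus\{z_n\}}$ has
$h_n(x)-h_m(x)\geq h_n(x)-h_{n-1}(x)=2^n$ for all $m<n$, and so pays at least
$2^n$. Thus $\MonRev(X)\geq N$.

The lines through $z_n$ split the other $k-1$ points into sets of size $p-1$.
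Every good $z$ therefore satisfies
\[
\mathbb{P}[X_z=2^n]\leq2^{-n}\,\frac{p-1}{k-1}\leq2^{-n}\,\frac pk.
\]
Myerson's formula gives $\Rev(X_z)\leq2p/k$. Hence $0<\SRev(X)\leq2p$, and
\[
\frac{\MonRev(X)}{\SRev(X)}\geq\frac{(p-1)^d}{2p\cdot d!}.
\]

For a general large $k$, Bertrand's postulate provides a prime $p$ between
$k^{1/d}/2$ and $k^{1/d}$. Add $k-p^d$ goods of value zero, which the mechanism
ignores. The ratio is then at least $c_d\,k^{1-1/d}$ for a constant $c_d>0$, and
this exceeds $k^{1-\varepsilon}$ when $k$ is large.
\end{proof}

\section*{References}
\addcontentsline{toc}{section}{References}

\begin{list}{}{\setlength{\leftmargin}{1.8em}\setlength{\itemindent}{-1.8em}\setlength{\labelwidth}{0pt}}

\item Ben Moshe, R. (2022), ``Comparing Mechanisms for Selling Correlated
Goods,'' M.Sc.\ thesis, The Hebrew University of Jerusalem.

\item Ben Moshe, R., S. Hart, and N. Nisan (2022), ``Monotonic Mechanisms for
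Selling Multiple Goods,'' arXiv:2210.17150.

\item Brier, G. W. (1950), ``Verification of Forecasts Expressed in Terms of
Probability,'' \emph{Monthly Weather Review} 78, 1--3.

\item Briest, P., S. Chawla, R. Kleinberg, and S. M. Weinberg (2015), ``Pricing
Lotteries,'' \emph{Journal of Economic Theory} 156, 144--174.

\item Edmonds, J. (1971), ``Matroids and the Greedy Algorithm,''
\emph{Mathematical Programming} 1, 127--136.

\item Hart, S. and N. Nisan (2017), ``Approximate Revenue Maximization with
Multiple Items,'' \emph{Journal of Economic Theory} 172, 313--347.

\item Hart, S. and N. Nisan (2019), ``Selling Multiple Correlated Goods: Revenue
Maximization and Menu-Size Complexity,'' \emph{Journal of Economic Theory} 183,
991--1029.

\item Hart, S. and P. J. Reny (2015), ``Maximal Revenue with Multiple Goods:
Nonmonotonicity and Other Observations,'' \emph{Theoretical Economics} 10,
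893--922.

\item Myerson, R. B. (1981), ``Optimal Auction Design,'' \emph{Mathematics of
Operations Research} 6, 58--73.

\item Psomas, C. A., A. Schvartzman, and S. M. Weinberg (2022), ``On Infinite
Separations Between Simple and Optimal Mechanisms,'' arXiv:2205.13039.

\item Topkis, D. M. (1978), ``Minimizing a Submodular Function on a Lattice,''
\emph{Operations Research} 26, 305--321.

\item Yekhanin, S. (2012), ``Locally Decodable Codes,'' \emph{Foundations and
Trends in Theoretical Computer Science} 6, 139--255.

\end{list}

\end{document}
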